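# On the echoes of radiating solitary waves in bi-layers with delamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of a long strain solitary wave in a softly bonded bi-layer with several delaminations, described by coupled Boussinesq equations with a small amplitude parameter $\epsilon$. We prove that the matched system of coupled Ostrovsky and Korteweg–de Vries equations approximates the strain for times of order $1/\epsilon$. The error is $O(\epsilon^{2/3})$ pointwise and $O(\epsilon^{1/2})$ in $L^2$, and the latter rate is optimal. We then find the wave reflected by the delaminations, which is absent from this approximation. It is of order $\epsilon$, and we give a formula for it with error $O(\epsilon^{4/3})$. Under an explicit mismatch condition on the layers, one band-limited record of this echo determines the number of delaminations and locates all their edges to within $O(\epsilon^{1/3})$ soliton widths, with Lipschitz dependence on the data.

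**Strain solitary waves travel far in elastic bars, which makes them a natural probe for hidden defects. In a bar made of two softly glued layers, a debonded zone changes the transmitted wave, and numerical studies have used this change to estimate the size and position of the zone. Here we show that each edge of such a zone also sends back a weak echo. We calculate the echo from the full nonlinear equations and prove that it reveals all the zones, including those shorter than the wave itself.**

## I. INTRODUCTION

Long longitudinal waves in a bi-layer with a soft bond obey a system of coupled regularised Boussinesq equations [1]. If the layers have close properties, a soliton entering the bar becomes a radiating solitary wave, as observed in experiments [2].

Khusnutdinova and Tranter [3] studied the scattering of this wave by a delamination. Their formal expansions lead to coupled Ostrovsky equations in the bonded regions and Korteweg–de Vries (KdV) equations in the delaminated ones, with no reflection at the edges of the delamination to leading order. Their simulations show that the transmitted wave carries signs of a delamination longer than about five soliton widths.

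These numerical measures were developed further in [4,5]. For layers with distinct speeds, Tamber, Chappell and Tranter [6] estimated both the position and the length of one delamination by intersecting computed families of phase-shift curves. They note that the procedure may return several candidates, and that the known treatment of non-zero mass has not been adapted to scattering problems.

Error estimates for long-wave approximations are available for homogeneous media [7,8], including the Ostrovsky approximation of a periodic Boussinesq problem [9] and of rotating water waves [10]. Linear Boussinesq models with an interface are analysed in [11]. To our knowledge, neither an error estimate nor an identifiability result has been published for the problem of [3].

The aim of this paper is to supply both, and to find the reflected wave. Several of our tools are classical. We use the residual and energy method of [7–9] and Kato's weighted estimates [12]. The echo formula is of Born type, and the calculation of a scattered wave along left-going characteristics also appears in [13]. Two features of the problem need new estimates: the coefficients are discontinuous, and a delamination creates very long waves for which the Ostrovsky dispersion law is inaccurate.

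The paper is organised as follows. Section II states the problem. Section III gives the accuracy of the weakly nonlinear solution and derives the echo. In Section IV we use the echo to identify the delaminations, and we conclude in Section V. The error estimates are proved in the Appendices.

## II. PROBLEM FORMULATION

Two identical uncoupled layers occupy $x<0$, and the bi-layer occupies $x>0$. Let $U=(u,w)$ be the displacements and $f=U_x$ the strains. With vectors multiplied componentwise, the equations are

$$U_{tt}=\sigma_x-\epsilon\, b(x)KU,\qquad \sigma=f-2\epsilon N[f],\qquad N[f]=3Af^2-Df_{tt}-\tfrac12Mf. \tag{1}$$

Here $Ky=(y_1-y_2)(\delta,-\gamma)$. For $x>0$,

$$A=\mathrm{diag}(1,\alpha),\qquad D=\mathrm{diag}(1,\beta),\qquad M=\mathrm{diag}(0,\mu),$$

and the linear speed in the lower layer is $c=\sqrt{1+\epsilon\mu}$. For $x<0$ we have $A=D=\mathrm{Id}$, $M=0$ and $b=0$. The constants $\beta,\delta,\gamma>0$ and $\alpha,\mu\in\mathbb R$ are fixed.

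The bond profile satisfies $0\le b\le1$ and has total variation at most $b_*$. It may depend on $\epsilon$. Equation (1) holds in distributions, so $U$ and the stress $\sigma$ are continuous. With $b=1$ in bonded regions and $b=0$ in delaminated ones, this is the problem of [3], including its continuity conditions.

The incident wave is the exact solitary wave of the first region,

$$U_{\rm inc}=2\kappa v\,[1-\tanh\kappa(x/v-t)]\,(1,1),\qquad v=\sqrt{1+8\epsilon\kappa^2},$$

with $\kappa>0$ fixed. We prescribe $U=U_{\rm inc}$ and $U_t=\partial_tU_{\rm inc}$ at $t_0=-1/\epsilon$, and fix an arbitrary $L>0$.

We use the scalar product $y\cdot z=\gamma y_1z_1+\delta y_2z_2$. Diagonal matrices are then symmetric, and $K=m\Pi$, where $m=\delta+\gamma$ and $\Pi$ is the orthogonal projection with kernel spanned by $(1,1)$. We write $\|\cdot\|$ for the $L^2$ norm and $\hat g(k)=\int \mathrm e^{-ik\xi}g\,d\xi$.

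Constants in $\lesssim$ and $O(\cdot)$ are independent of $\epsilon$ and of the profile $b$, and $\epsilon$ is sufficiently small. A term is *negligible* if it and its time derivatives are $O(\epsilon^n)$ for every $n$. Such terms are omitted from the estimates.

## III. WEAKLY NONLINEAR SOLUTION

### A. Bonded and delaminated regions

Put $\xi=x-t$, $X=\epsilon x$ and $B(X)=b(X/\epsilon)$. The transmitted wave $p=(p_1,p_2)(\xi,X)$ is defined by

$$p_X=N_\xi+\tfrac m2B\theta,\qquad \theta_\xi=\Pi p,\qquad N=3Ap^2-Dp_{\xi\xi}-\tfrac12Mp, \tag{2}$$

with $p(\xi,0)=I(\xi)(1,1)$ and $I=-2\kappa^2\,\mathrm{sech}^2\kappa\xi$. These are the coupled Ostrovsky equations where $B=1$ and two KdV equations where $B=0$. Up to $O(\epsilon)$ changes in the coefficients and data, (2) is the matched system of [3]. In Fourier variables,

$$\hat p_X=iS\hat p+3ikA\widehat{p^2},\qquad S=k^3D-\tfrac k2M-\frac{BK}{2k},\qquad \hat\theta_X=\frac{mB}{2ik}\hat\theta+\Pi\hat N. \tag{3}$$

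Let $\mathcal U(k,X)$ solve $\mathcal U_X=iS\,\mathcal U$ with $\mathcal U(k,0)=\mathrm{Id}$. This matrix is unitary for real $k\neq0$.

**Lemma 1.** *Problem (2) has a unique global solution with $p,\theta\in\bigcap_jH^j$. The following hold uniformly in $B$ on bounded intervals of $X$.*

*(a) $p$, $\theta$ and $p_X$ are bounded in every $H^j$.*

*(b) $\|\mathrm e^{\nu\xi}p\|\lesssim1$ for $0<\nu<2\kappa$, and $\int_{|\xi|>\varrho}|p|^2d\xi\lesssim1/\varrho$ for $\varrho\geq1$. The functions in (a) and their $\xi$-derivatives decay exponentially as $\xi\to+\infty$.*

*(c) $\hat p,\hat p_X,\hat\theta,\hat N,\hat N_X$ are bounded for $0<|k|\le1$.*

*(d) The solutions for two profiles satisfy $\|p-\tilde p\|\lesssim\int_0^X|B-\tilde B|$.*

The proof is in Appendix A. Since $\Pi p=\theta_\xi$, the zero-mass constraint on $p_1-p_2$ holds exactly, and no pedestal is needed.

We shall also use the elementary inequality

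$$\big\|\sup\nolimits_X|g|\big\|\le\|g(\cdot,0)\|+\int\|g_X\|\,dX. \tag{4}$$

It bounds the $L^2$ norm of $g(x-t,\epsilon x)$ along any line $t=\mathrm{const}$ or $x+t=\mathrm{const}$.

### B. Accuracy of the solution

Let $F=\partial_xU_{\rm inc}$ for $x<0$, $F=p(x-t,\epsilon x)$ for $0<x<(L+1)/\epsilon$, and $F=0$ beyond.

**Theorem 1.** *(a) The solution of (1) exists for $t_0\le t\le L/\epsilon$, and on this interval*

$$\|f-F\|\lesssim\epsilon^{1/2},\qquad \|U_t+F\|_\infty+\sum_{j\le4}\|\partial_t^j(f-F)\|_\infty\lesssim\epsilon^{2/3}. \tag{5}$$

*(b) Fix $0<X_1<X_2<L$. Let $B=0$ on $(X_1,X_2)$ and $B=1$ elsewhere in $X>0$. Suppose that*

$$\mathcal M:=3\int(p_1^2-\alpha p_2^2)(\xi,X_1)\,d\xi-2\kappa\mu\ne0.$$

*Then $\sup_t\|f-F\|\ge c_0\epsilon^{1/2}$, with $c_0>0$ independent of $\epsilon$.*

The two parts are proved in Appendices B and C. As $X_1\to0$ we have $\mathcal M\to16\kappa^3(1-\alpha)-2\kappa\mu$, so the hypothesis of (b) holds, for example, if $\alpha\geq1$, $\mu>0$ and $X_1$ is small. The $O(\epsilon)$ accuracy suggested by the formal expansion therefore fails in $L^2$ for a delamination of finite length.

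### C. Reflected waves

The right- and left-going parts of the exact solution are

$$P=\tfrac12(\sigma-U_t),\qquad Q=\tfrac12(\sigma+U_t).$$

By (1), $U_t=Q-P$, $f=P+Q+2\epsilon N[f]$, and

$$P_x+P_t=\tfrac\epsilon2bKU-\epsilon N[f]_t,\qquad Q_x-Q_t=\tfrac\epsilon2bKU+\epsilon N[f]_t. \tag{6}$$

Fix a real filter $\varphi\neq0$ with $\hat\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$. The *record* at the entrance to the bi-layer is

$$R(\tau)=\int_{t_0}^{(L+1)/\epsilon}Q(0,t)\,\varphi(t-\tau)\,dt,\qquad \epsilon^{-1/2}\le\tau\le L/\epsilon .$$

The lower limit on $\tau$ removes the passage of the incident wave. Define the *echo kernel* $h(s,X)\in\mathbb R^2$ by

$$\hat h(k,X)=-\frac{\hat\varphi(k)}{4k^2}\;\mathcal U(k,X)^{\mathsf T}K\,\hat p(k,X), \tag{7}$$

where the transpose is taken with respect to our scalar product. Here $\hat p$ describes the nonlinear journey to the edge, $K/4k^2$ the reflection, and $\mathcal U^{\mathsf T}$ the linear journey back.

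**Theorem 2.** *Uniformly in $\tau$,*

$$R(\tau)=\epsilon\int_{0<y<(L+2)/\epsilon}h(2y-\tau,\epsilon y)\,db(y)+O(\epsilon^{4/3}). \tag{8}$$

The echo is smaller than the error in (5), so we extract it by testing against a left-going wave.

*Proof.* Apply Theorem 1 with $L+2$ in place of $L$. Double integrals are over the rectangle $0<x<(L+2)/\epsilon$, $t_0<t<(L+1)/\epsilon$.

Put $\eta=x+t-\tau$. For a unit vector $a$, define $\Psi(\eta,X)$ by $\hat\Psi=\hat\varphi\,\mathcal Ua$. Then

$$\Psi_X+D\Psi_{\eta\eta\eta}+\tfrac12M\Psi_\eta=\tfrac12BK\partial_\eta^{-1}\Psi. \tag{9}$$

The functions $\Psi$, $\Psi_X$ and their repeated $\eta$-antiderivatives are Schwartz in $\eta$, uniformly in $X$. On the top and right sides of the rectangle $\eta\ge1/\epsilon$, and on the bottom side the solution is negligible. Hence only the side $x=0$ contributes boundary terms.

*Step 1: weighted bounds.* With $\langle\eta\rangle^2=1+\eta^2$, we claim

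$$\iint\langle\eta\rangle^{-2}\lesssim\epsilon^{-1},\qquad \iint|F_{tt}|\langle\eta\rangle^{-2}\lesssim\epsilon^{-1/2},\qquad \iint|F|\langle\eta\rangle^{-2}\lesssim\epsilon^{-1/3}. \tag{10}$$

The first bound is immediate. The second follows from (4) and the Cauchy–Schwarz inequality along the lines $\eta=\mathrm{const}$.

For the third, use $\sup_X|p|^2\le|p(\xi,0)|^2+2\int|p||p_X|\,dX$. By Lemma 1 this gives $\int_{|\xi|>\varrho}\sup_X|p|^2d\xi\lesssim\varrho^{-1/2}$. Splitting each line at $|\xi|=\varrho$ bounds the integral of $|F|$ along it by $C(\varrho^{1/2}+\epsilon^{-1/2}\varrho^{-1/4})$. Take $\varrho=\epsilon^{-2/3}$.

*Step 2: an identity for the record.* Multiply the second equation in (6) by $\Psi$ and integrate by parts:

$$a\cdot R=\epsilon\iint\Big[\tfrac12bK(Q-P)\cdot\partial_\eta^{-1}\Psi+N[f]\cdot\Psi_\eta-Q\cdot\Psi_X\Big].$$

Insert $f=P+Q+2\epsilon N[f]$ in the linear part of $N[f]$. The terms linear in $Q$ cancel by (9), leaving

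$$a\cdot R=\epsilon\iint\Big[3Af^2\cdot\Psi_\eta-P\cdot\Lambda_\eta-\epsilon N[f]\cdot(2D\Psi_{\eta\eta\eta}+M\Psi_\eta)\Big], \tag{11}$$

where $\Lambda=\tfrac12bK\partial_\eta^{-2}\Psi+D\Psi_{\eta\eta}+\tfrac12M\Psi$.

*Step 3: the small terms.* By (5), $P=F+O(\epsilon^{2/3})$ and

$$|P|+|U_t|+|N[f]|\lesssim|F|+|F_{tt}|+\epsilon^{2/3}. \tag{12}$$

So the last term in (11) contributes $O(\epsilon^{3/2})$, by (10).

In the first term, replacing $f^2$ by $F^2$ costs at most

$$C\epsilon\iint\big(\epsilon^{2/3}|F|+\epsilon^{4/3}\big)\langle\eta\rangle^{-2}\lesssim\epsilon^{4/3}.$$

Now use $2\Psi_\eta=(\partial_x+\partial_t)\Psi-\epsilon\Psi_X$ and $(\partial_x+\partial_t)F^2=2\epsilon pp_X$. Integration by parts shows that the $F^2$ term contributes $O(\epsilon^{5/3})$. Its boundary term at $x=0$ is negligible because $\tau\ge\epsilon^{-1/2}$.

*Step 4: the echo.* As measures in $x$,

$$(\partial_x+\partial_t)\Lambda=2\Lambda_\eta+\epsilon\Lambda_X+\tfrac12K\partial_\eta^{-2}\Psi\,db,$$

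where $b$ is held fixed in $\Lambda_X$. Therefore

$$-\iint P\cdot\Lambda_\eta=\frac14\int db(y)\!\int P\cdot K\partial_\eta^{-2}\Psi\,dt+\frac12\int P\cdot\Lambda\big|_{x=0+}dt+\frac12\iint\big[(P_x+P_t)\cdot\Lambda+\epsilon P\cdot\Lambda_X\big].$$

The term at $x=0$ is $O(\epsilon^{2/3})$, again because $\tau\ge\epsilon^{-1/2}$. In the double integral, substitute (6) and integrate by parts in $t$, so that $U$ is replaced by $U_t$ and $N[f]_t$ by $N[f]$. It is then $O(\epsilon^{1/2})$ by (10) and (12).

In the first term we may replace $P$ by $p$, with error $O(b_*\epsilon^{2/3})$. What remains is the integral against $db(y)$ of

$$\frac14\int Kp(\xi,\epsilon y)\cdot\partial_\eta^{-2}\Psi(2y-\tau-\xi,\epsilon y)\,d\xi=a\cdot h(2y-\tau,\epsilon y).$$

This proves (8). ∎

## IV. DETECTION OF DELAMINATION

Identical layers move together and cannot feel the bond, so some mismatch is necessary. In this section we assume

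$$d:=8\kappa^3(\beta-1)+\kappa\mu\ne0. \tag{13}$$

If $(\beta,\mu)\neq(1,0)$, this excludes at most one amplitude of the incident wave. It holds for every amplitude when $\beta>1$ and $c>1$, as in the simulations of [3].

### A. Strength of the echo

The kernel $h$ is the convolution of $Kp$ with a uniformly Schwartz matrix function. Lemma 1 and the equation for $\mathcal U$ therefore give, for each $j$,

$$|\partial_s^jh|+|\partial_X\partial_s^jh|\lesssim1,\qquad \int_{|s|>\varrho}|\partial_s^jh|^2ds\lesssim\frac1\varrho,\qquad |\partial_s^j(h-\tilde h)|\lesssim\int_0^X|B-\tilde B|. \tag{14}$$

In particular, $h$ and its $s$-derivatives tend to zero uniformly as $|s|\to\infty$. We now show that no edge is silent, whatever lies in front of it.

**Lemma 2.** *For each $X_0>0$ there is $c_0>0$ such that $\|h(\cdot,X)\|\ge c_0$ for $X_0\le X\le L$ and all profiles $B$.*

*Proof.* Consider $\check p(z,X)=\int \mathrm e^{z\xi}p\,d\xi$ for small $\operatorname{Re}z>0$. It satisfies (3) with $k=iz$:

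$$\check p_X=\Big(z^3D+\frac z2M-\frac{BK}{2z}\Big)\check p-3zA\,(p^2)\check{\ },\qquad \check p(z,0)=-\frac{2\pi z}{\sin(\pi z/2\kappa)}\,(1,1).$$

Take the rectangle $0<\operatorname{Re}z<3\kappa$, $|\operatorname{Im}z|<k_1$, with $\operatorname{supp}\hat\varphi\subset(-k_1,k_1)$. The transform of $p^2$ is analytic and bounded there, by Lemma 1(b). The propagator is also analytic and bounded, because $K\ge0$ and $\operatorname{Re}(1/z)>0$.

By variation of constants, $g(z)=(z-2\kappa)(\check p_1-\check p_2)$ extends analytically to the rectangle, with $|g|\le C$. It is continuous up to the imaginary axis away from $0$, where $\check p(-ik)=\hat p(k)$.

The pole at $z=2\kappa$ comes from the initial value alone. So $g(2\kappa)$ is a fixed non-zero multiple of $a_1-a_2$, where $a(X)$ solves the homogeneous equation at $z=2\kappa$ with $a(0)=(1,1)$. The matrix of that equation has non-negative off-diagonal entries, so $a_2\ge \mathrm e^{-CX}$. Moreover,

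$$(a_2-a_1)_X=\Big(8\kappa^3-\frac{mB}{4\kappa}\Big)(a_2-a_1)+d\,a_2.$$

Hence $|g(2\kappa)|\gtrsim|d|X$.

Choose a closed interval $\mathcal J$ on which $\hat\varphi\neq0$, and regard it as part of the boundary through $z=-ik$. Let $\omega$ be the harmonic measure of the rectangle at $2\kappa$. Since $\log|g|$ is subharmonic,

$$\log|g(2\kappa)|\le\int_{\mathcal J}\log|g|\,d\omega+(1-\omega(\mathcal J))\log C.$$

The measure $\omega$ has bounded density on $\mathcal J$. Jensen's inequality therefore bounds $\int_{\mathcal J}|\hat p_1-\hat p_2|\,dk$ from below, uniformly in $B$ and $X$. Finally, $|\hat h|=|\hat\varphi||K\hat p|/4k^2$ because $\mathcal U$ is unitary. ∎

### B. Several delaminations

Fix an integer $J$, a length $\ell_0>0$, and $0<X_0<X_*<L/2$. Call $b$ *admissible* if it equals $1$ just to the right of $x=0$ and then switches between $1$ and $0$ at edges

$$X_0/\epsilon\le x_1<\dots<x_n\le X_*/\epsilon,\qquad n\le J,\qquad x_{i+1}-x_i\ge\ell_0.$$

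An odd $n$ corresponds to a final semi-infinite delamination. The number $\ell_0$ may be much smaller than the soliton width. Formula (8) becomes

$$R(\tau)=\epsilon\sum_{i=1}^n(-1)^i\,h(2x_i-\tau,\epsilon x_i)+O(\epsilon^{4/3}). \tag{15}$$

For two admissible profiles put $\Delta=\min\{1,\max_i|x_i-\tilde x_i|\}$ if $n=\tilde n$, and $\Delta=1$ otherwise.

**Theorem 3.** *Assume (13). There is a constant $C$, independent of $\epsilon$, such that the exact records of any two admissible profiles satisfy*

$$\Delta\le C\Big(\epsilon^{-1}\sup_\tau|R-\tilde R|+\epsilon^{1/3}\Big). \tag{16}$$

*Proof.* Otherwise there is a sequence of values of $\epsilon$ and pairs of profiles along which the bracket in (16) is $o(\Delta)$. Then $\epsilon\to0$, and by (15),

$$\sum_i(-1)^ih(2x_i-\tau,\epsilon x_i)-\sum_i(-1)^i\tilde h(2\tilde x_i-\tau,\epsilon\tilde x_i)=o(\Delta) \tag{17}$$

uniformly in $\tau$. Pass to a subsequence on which $n$ and $\tilde n$ are constant, and on which $\Delta$ and all differences of edges converge in $[-\infty,\infty]$.

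In each of the two cases below we choose an index $j$ and put $\tau=2x_j+s$. By (14), a further subsequence of $h(\cdot,\epsilon x_j)$ converges in every Sobolev space to some $h_*$. By Lemma 2, $h_*\neq0$.

*Case 1: $\Delta\to0$.* Choose $j$ with $|x_j-\tilde x_j|=\Delta$. Since $\int|B-\tilde B|\lesssim\epsilon\Delta$, (14) and Taylor's formula turn the left side of (17) into

$$2\sum_i(-1)^i(x_i-\tilde x_i)\,h_s(2x_i-\tau,\epsilon x_i)+O(\Delta^2+\epsilon\Delta).$$

Divide by $\Delta$ and pass to the limit along a subsequence. Edges whose distance from $x_j$ tends to infinity drop out. We obtain

$$\sum_ic_i\,h_*'(2y_i-s)=0\quad\text{for all }s,$$

where the points $y_i=\lim(x_i-x_j)$ are distinct and $|c_j|=2$.

*Case 2: $\lim\Delta>0$.* Let $j$ be the first index for which $x_j-\tilde x_j\not\to0$, placing a missing edge at $+\infty$. By symmetry, assume $x_j<\tilde x_j$.

At bounded distance from $x_j$ we have $\int_0^X|B-\tilde B|=O(\epsilon)$, so both kernels converge to $h_*$ there. The terms with $i<j$ cancel in the limit, and distant edges drop out. Collecting equal points, we obtain

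$$\sum_ic_i\,h_*(2y_i-s)=0\quad\text{for all }s.$$

The point $y=0$ has coefficient $\pm1$, because all the remaining edges stay a positive distance to its right.

In both cases, taking Fourier transforms gives $\hat h_*(k)\sum_ic_i\mathrm e^{2iky_i}=0$ almost everywhere. The sum is a non-zero entire function, so $h_*=0$. This is a contradiction. ∎

Theorem 3 justifies a reconstruction that uses only (2) and (7). Suppose that the record is measured with error at most $\epsilon\varsigma$. Choose any admissible profile for which the main term of (15) fits the measurement to within $\epsilon\varsigma+C\epsilon^{4/3}$; the true profile is one such choice. If $\varsigma$ and $\epsilon$ are small, the chosen profile has the correct number of edges, and each lies within $O(\varsigma+\epsilon^{1/3})$ of its true position.

### C. Very short delamination

Theorem 2 requires no separation of the edges. For a single delamination $(x_1,x_1+\ell)$ with $X_0\le\epsilon x_1\le X_*$ and $\ell\le1$, (8) and (14) give

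$$R(\tau)=2\epsilon\ell\,h_s(2x_1-\tau,\epsilon x_1)+O(\epsilon\ell^2+\epsilon^{4/3}).$$

The kernel is band-limited away from $k=0$, so Lemma 2 and (14) imply that $\sup_s|h_s|\gtrsim1$ and that it is attained at bounded $s$. An intact bar has $R=O(\epsilon^{4/3})$. Thus a delamination with $\epsilon^{1/3}\ll\ell\ll1$ is detected, although it is much shorter than the soliton, and its echo is proportional to its length.

## V. CONCLUSIONS

In this paper we justified the semi-analytical description of [3] for all bond profiles of bounded variation, and found its optimal $L^2$ accuracy. We then obtained the wave reflected by the delaminations, with an error bound. One record of this wave, in any frequency band, identifies any bounded number of delaminations to a vanishing fraction of the soliton width. Their distances from the receiver may be of order $1/\epsilon$ widths.

The results are asymptotic as $\epsilon\to0$, and the constant in (16) is not explicit. We have assumed close linear speeds and no dissipation, and we do not claim that the exponents $2/3$, $4/3$ and $1/3$ are optimal. Whether the echo can be separated from noise at laboratory values of $\epsilon$ is a question for simulation and experiment.

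## APPENDIX A. ESTIMATES FOR THE COUPLED OSTROVSKY EQUATIONS

The linear part of (3) is a skew Fourier multiplier. The usual energy method for KdV-type equations (see [12], and [14] for the Ostrovsky equation) therefore gives a unique local solution, with

$$\frac d{dX}\|p\|_{H^j}\lesssim\|p_\xi\|_\infty\|p\|_{H^j}$$

and $\|p\|$ conserved. The last equation in (3), with $\theta(\cdot,0)=0$, defines $\theta\in\bigcap_j H^j$.

Each component $p_i$ solves a KdV equation with forcing $mB\theta_i/2$. Let $\alpha_i,\beta_i$ be the entries of $A,D$. The unforced equation conserves

$$\mathcal H_1=\int\big(\tfrac12\beta_ip_{i\xi}^2+\alpha_ip_i^3\big),\qquad \mathcal H_2=\int\big(\beta_i^2p_{i\xi\xi}^2+10\alpha_i\beta_ip_ip_{i\xi}^2+5\alpha_i^2p_i^4\big).$$

Since $\theta_\xi=\Pi p$, we have $\|\theta\|_\infty\lesssim1+\|\theta\|$. The $X$-derivatives of $\mathcal H_1$ and $\|\theta\|^2$ are then at most $C(1+\|p_\xi\|^2+\|\theta\|^2)$. As $\int|p|^3\lesssim\|p_\xi\|^{1/2}$, Gronwall's inequality bounds $p$ in $H^1$ and $\theta$ in $H^2$.

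Next, $|d\mathcal H_2/dX|\lesssim1+\|p_{\xi\xi}\|$, which bounds $p$ in $H^2$. This controls $\|p_\xi\|_\infty$ and proves global existence and (a).

For a smooth weight $\varpi(\xi)$ with bounded derivatives,

$$\frac d{dX}\int\varpi|p|^2=\int\varpi'\Big(-3Dp_\xi\cdot p_\xi-\frac{mB}2|\theta|^2-4Ap^2\cdot p+\frac12Mp\cdot p\Big)+\int\varpi'''\,Dp\cdot p.$$

Take $\varpi=\mathrm e^{2\nu\xi}/(1+s\mathrm e^{2\nu\xi})$. The first two terms are non-positive, and the others are at most $C\int\varpi|p|^2$. Letting $s\to0$ gives the exponential bound in (b), and interpolation with (a) extends the decay to derivatives. A cut-off $\varpi=\varpi_0(\xi/\varrho)$ makes the right side $O(1/\varrho)$, which gives the tail bound.

For (c), note that $|\widehat{p^2}|\lesssim1$. Variation of constants in (3) bounds $\hat p$, hence $\hat N$, and hence $\hat\theta$. Then (2) bounds $\hat p_X$ and $\hat N_X$.

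For (d), use the $L^2$ estimate for $p-\tilde p$. The term $B\int(\theta-\tilde\theta)\cdot(p-\tilde p)$ vanishes, and the forcing $\frac m2(B-\tilde B)\tilde\theta$ has norm $O(|B-\tilde B|)$. ∎

## APPENDIX B. ERROR ESTIMATES FOR THE BOUSSINESQ EQUATIONS

Because the coefficients jump, we differentiate only in time. In this appendix $\partial=\partial_t$, and

$$\mathcal Lr=r_{tt}-\partial_x\big[(1+\epsilon M)r_x+2\epsilon Dr_{xtt}\big]+\epsilon bKr.$$

Equation (1) reads $\mathcal LU=-6\epsilon\,\partial_x(Af^2)$.

Let $\mathcal X=\{r\in H^1:r_x\in L^\infty\}$. The operator $(1-2\epsilon\partial_xD\partial_x)^{-1}$ maps $G+\partial_xH$ into $\mathcal X$ whenever $G\in L^2$ and $H\in L^2\cap L^\infty$, with norm at most a power of $1/\epsilon$. Indeed, the solution $r\in H^1$ has $2\epsilon Dr_x+H\in H^1$.

Thus (1) is an ordinary differential equation for $U-U_{\rm inc}$ in $\mathcal X$. Its solution is unique, smooth in $t$, and continues while it is bounded. The difference $U-U_{\rm inc}$ is negligible at $t_0$, because $U_{\rm inc}$ solves (1) for $x<0$ and is exponentially small for $x>0$.

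### 1. Energy and pointwise bounds

For $e=r_x$, let $y_j$ be the supremum over time of

$$\|\partial^{j+1}r\|+\|\partial^je\|+\epsilon^{1/2}\|\partial^{j+1}e\|+\epsilon^{1/2}\|\sqrt b\,\Pi\partial^jr\|.$$

Suppose that

$$\mathcal Lr=G+\partial_x(H-\epsilon n),$$

with $r,G,H$ negligible at $t_0$. We consider two cases.

- In the *linear case*, $n=0$.
- In the *nonlinear case*, $G=0$ and $n=6A(2F^1e+e^2)$, where $F^1$ has bounded time derivatives of all orders. We also assume $|\partial^ie|\le1$ for $i\le4$.

In the nonlinear case, for $j\le8$ and pointwise in $x$,

$$\partial^jn\cdot\partial^{j+1}e=\partial\rho_j+\rho_j',\qquad|\rho_j|+|\rho_j'|\lesssim\sum_{i\le j}|\partial^ie|^2. \tag{B1}$$

For $j=0$ take $\rho_0=A(6F^1e+2e^2)\cdot e$. For $j\ge1$ write $\partial^jn=12A(F^1+e)\partial^je+l_j$ and take $\rho_j=[6A(F^1+e)\partial^je+l_j]\cdot\partial^je$. Every quadratic term of $l_j$ or $\partial l_j$ contains a factor $\partial^ie$ with $i\le4$, which gives (B1).

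Apply $\partial^j$ to the equation, multiply by $\partial^{j+1}r$ and integrate. Integrate the term containing $H$ by parts in time. In the linear case this gives

$$y_j\lesssim\int\big(\|\partial^jG\|+\|\partial^{j+1}H\|\big)\,dt. \tag{B2}$$

In the nonlinear case, (B1) and Gronwall's inequality on an interval of length $O(1/\epsilon)$ give (B2) summed over $j\le8$.

Next put $\Sigma=(1+\epsilon M)e+2\epsilon De_{tt}-\epsilon n+H$, so that $\Sigma_x=r_{tt}+\epsilon bKr-G$. Then

$$\|\partial^j\Sigma\|\lesssim\sum_{i\le j+1}y_i+\|\partial^jH\|,\qquad \|\partial^j\Sigma_x\|\lesssim y_{j+1}+\epsilon^{1/2}y_j+\|\partial^jG\|, \tag{B3}$$

and $\|\partial^j\Sigma\|_\infty^2\lesssim\|\partial^j\Sigma\|\,\|\partial^j\Sigma_x\|$.

For fixed $x$, the definition of $\Sigma$ is an oscillator equation for $e$ with forcing $g=\Sigma-H$. Let $s_*=\max_{j\le l+1}\sup|\partial^jg|$, where $l$ is arbitrary in the linear case and $l=6$ in the nonlinear case. For $j\le l$,

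$$\partial\Big[\tfrac12(1+\epsilon M)\partial^je\cdot\partial^je+\epsilon D\partial^{j+1}e\cdot\partial^{j+1}e-\epsilon\rho_j-\partial^jg\cdot\partial^je\Big]=\epsilon\rho_j'-\partial^{j+1}g\cdot\partial^je,$$

with $\rho_j=\rho_j'=0$ in the linear case. Summing over $j$ and using Gronwall's inequality gives $|\partial^je|\lesssim s_*/\epsilon$ for $j\le l$. Substituting this in $(1+\epsilon M)e=g-2\epsilon De_{tt}+\epsilon n$ yields

$$|\partial^je|\lesssim s_*\qquad(j\le l-2). \tag{B4}$$

### 2. A linear problem

Let $U^1$ have the same initial data as $U$ and solve

$$\mathcal LU^1=-6\epsilon\,\partial_x(AF_*),$$

where $F_*=F^2$ for $x<0$ and $F_*=vF^2$ for $x>0$. Put $F^1=U^1_x$. We shall prove that, for all $j$,

$$\|F^1-F\|\lesssim\epsilon^{1/2},\qquad \|\partial^j(F^1-F)\|\lesssim1,\qquad \|\partial^j(F^1-F)\|_\infty+\|U^1_t+F\|_\infty\lesssim\epsilon^{2/3}. \tag{B5}$$

*Removal of the longest waves.* Set $\lambda=\epsilon^{1/3}$. Split functions of $\xi$ as $g=g^{\rm lo}+g^{\rm hi}$ using a smooth even Fourier cut-off, equal to $1$ for $|k|\le\lambda$ and to $0$ for $|k|\ge2\lambda$. By Lemma 1(a,c), for $g=\theta$ or $g=N$,

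$$\|\partial_\xi^jg^{\rm lo}\|\lesssim\lambda^{j+1/2},\qquad\|\partial_\xi^jg^{\rm lo}\|_\infty\lesssim\lambda^{j+1},\qquad\|\partial_\xi^{-i}g^{\rm hi}\|\lesssim\lambda^{1/2-i}\quad(i=1,2). \tag{B6}$$

The kernels of these multipliers decay rapidly on the scale $1/\lambda\ll1/\epsilon$. By Lemma 1(b), all these functions are therefore negligible for $\xi\ge1/\epsilon$.

Let $W=-\int_\xi^\infty p$, so that $\Pi W=\theta$. Define

$$U^a=U_{\rm inc}\quad(x<0),\qquad U^a=v\,(W-\theta^{\rm lo})(x-t,\epsilon x)\quad(x>0).$$

This function is continuous at $x=0$. We cut it off smoothly between $X=L+1$ and $X=L+2$, at negligible cost. Put

$$q=p-\theta^{\rm lo}_\xi,\qquad Y=(W-\theta^{\rm lo})_X=N-\Pi N^{\rm lo}+\tfrac m2B\,\partial_\xi^{-1}\theta^{\rm hi},\qquad Z=Y-2N.$$

*The residual.* For $x>0$ we have $U^a_x=v(q+\epsilon Y)$, $U^a_{tt}=vq_\xi$, and

$$(1+\epsilon M)U^a_x+2\epsilon DU^a_{xtt}-6\epsilon AF_*=v(q+\epsilon Z+H_1),\qquad H_1=(M+2D\partial_\xi^2)(\epsilon^2Y-\epsilon\theta_\xi^{\rm lo}).$$

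Since $q_X=Y_\xi$ and $mB\theta^{\rm hi}-Y_\xi=Z_\xi+2\Pi N^{\rm lo}_\xi$, the residual for $x>0$ is $v$ times

$$-\epsilon(\partial_x+\partial_t)Z+2\epsilon\Pi N_\xi^{\rm lo}-\partial_xH_1.$$

Extend $H_1$ and the following function by zero to $x<0$:

$$G_1=2\epsilon\Pi N^{\rm lo}_\xi+\epsilon^2(N+\Pi N^{\rm lo})_X-\frac{\epsilon^2mB}2\Big(\partial_\xi^{-1}\Pi N^{\rm hi}+\frac{mB}2\partial_\xi^{-2}\theta^{\rm hi}\Big).$$

On the whole line we then have

$$\mathcal LU^a+6\epsilon\,\partial_x(AF_*)=v(G_1-\partial_xH_1)+g_0(t)\,\delta_{x=0}+g_x(t)\,db(x)\big|_{x>0},$$

where

$$g_0=\big[(v^2-v)p-\epsilon vZ\big](-t,0),\qquad g_y=-\tfrac12\epsilon vm\,\partial_\xi^{-1}\theta^{\rm hi}(y-t,\epsilon y)\quad(y>0).$$

For a function of $(\xi,X)$ supported in $0<X<L+2$, Fubini's theorem and the Cauchy–Schwarz inequality give $\int\|\cdot\|_{L^2_x}dt\lesssim\epsilon^{-1}\sup_X\|\cdot\|_{L^2_\xi}$. Hence, by (B6), for $j\ge1$,

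$$\int\|G_1\|\,dt\lesssim\lambda^{3/2}+\epsilon\lambda^{-3/2}\lesssim\epsilon^{1/2},\qquad \int\big(\|\partial^jG_1\|+\|\partial^jH_1\|\big)dt\lesssim\lambda^{5/2}+\epsilon\lambda^{-1/2}\lesssim\epsilon^{5/6}. \tag{B7}$$

Also $\|\partial^jH_1\|_\infty\lesssim\epsilon$ for all $j\geq0$.

*The point sources.* Let $\Gamma_y(t)=\int_{-\infty}^tg_y$, and define

$$z=\tfrac12\Gamma_0(t-|x|)+\tfrac12\int_{y>0}\Gamma_y(t-|x-y|)\,db(y).$$

Then $z_{tt}-z_{xx}$ equals the sum of the point sources. On $t\le L/\epsilon$ we have

$$\|\Gamma_y\|\lesssim\epsilon^{1/2},\qquad\|\partial^j\Gamma_y\|_{L^2\cap L^\infty}\lesssim\epsilon^{5/6}\quad(j\ge1).$$

For $y>0$ this is (B6). For $y=0$ it holds because $g_0$ and its derivatives are $O(\epsilon)$ in $L^1\cap L^\infty$, and $g_0$ decays rapidly on the scale $1/\lambda$.

By Minkowski's inequality, $\|z\|\lesssim\epsilon^{1/2}$, while $\partial^jz_x$ and $\partial^{j+1}z$ are $O(\epsilon^{5/6})$ in $L^2\cap L^\infty$ for $j\geq0$. The remaining part of $\mathcal Lz$ is $G_2-\partial_xH_2$, with $G_2=\epsilon bKz$ and $H_2=\epsilon(Mz_x+2Dz_{xtt})$. These satisfy the same bounds as $G_1$ and $H_1$.

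*The error.* The function $r=U^1-U^a+z$ falls under the linear case. By (B2) and (B7),

$$y_0\lesssim\epsilon^{1/2},\qquad y_j\lesssim\epsilon^{5/6}\quad(j\ge1).$$

Integrating (B7) in time also shows that $\|\partial^jG\|+\|\partial^jH\|\lesssim\epsilon^{5/6}$ for $j\geq0$. So (B3) gives $\|\partial^j\Sigma\|_\infty\lesssim\epsilon^{2/3}$, and (B4) gives $\|\partial^jr_x\|_\infty\lesssim\epsilon^{2/3}$. Moreover, $\|r_t\|_\infty\lesssim(y_0y_1)^{1/2}\lesssim\epsilon^{2/3}$.

It remains to compare $U^a$ with $F$. For $x<0$, $U^a_x=F$ and $U^a_t+F=O(\epsilon)$. For $x>0$,

$$U^a_x-F=(v-1)p-v\theta^{\rm lo}_\xi+\epsilon vY,\qquad U^a_t+F=(1-v)p+v\theta_\xi^{\rm lo}.$$

By (B6), these and their time derivatives are $O(\epsilon^{2/3})$ pointwise. By (4), they are $O(1)$ in $L^2_x$, and $\|\epsilon Y\|\lesssim\epsilon\lambda^{-3/2}=\epsilon^{1/2}$.

For $\theta^{\rm lo}_\xi$, put $E(x)=\int_{x-t}^\infty|\theta_\xi^{\rm lo}(\xi,\epsilon x)|^2d\xi$. Then $E(0)=0$, $E\ge0$, and

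$$E'=-|\theta^{\rm lo}_\xi|^2-\frac{\epsilon mB}2|\theta^{\rm lo}|^2+2\epsilon\int_{x-t}^\infty\theta_\xi^{\rm lo}\cdot N_\xi^{\rm lo}\,d\xi.$$

Integrating in $x$ gives $\int|\theta_\xi^{\rm lo}|^2dx\lesssim\lambda^3=\epsilon$. This proves (B5).

### 3. The nonlinear problem

Now let $r=U-U^1$. It falls under the nonlinear case with $H=-6\epsilon A[(F^1)^2-F_*]$, as long as $|\partial^ie|\le1$ for $i\le4$.

By (4), the time derivatives of $F$ are bounded in $L^2\cap L^\infty$. Together with (B5), this gives $\|\partial^jH\|_{L^2\cap L^\infty}\lesssim\epsilon^{5/3}$ for all $j$. Then (B2) gives $y_j\lesssim\epsilon^{2/3}$ for $j\le8$. Next, (B3) gives $s_*\lesssim\epsilon^{2/3}$, and (B4) gives $|\partial^je|\lesssim\epsilon^{2/3}$ for $j\le4$.

For small $\epsilon$ this improves the assumed bound. By continuity, the solution and these estimates extend to $t=L/\epsilon$. Combining them with (B5) and $\|r_t\|_\infty\lesssim(y_0y_1)^{1/2}$ proves Theorem 1(a). ∎

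## APPENDIX C. LOWER BOUND FOR THE ERROR

We first find $\hat\theta$ at small $k$. In a bonded region starting at $X'$, solve the last equation of (3) and integrate by parts in $X$. By Lemma 1(c),

$$\hat\theta(k,X)=\mathrm e^{m(X-X')/2ik}\,\hat\theta(k,X')+O(k). \tag{C1}$$

In particular, $\hat\theta(k,X_1)=O(k)$.

As $k\to0$, we have $\Pi\hat p=ik\hat\theta\to0$ and $(1-\Pi)\hat p_X=O(k)$. Hence $\hat p\to-4\kappa(1,1)$. In the delaminated region each $\int p_i^2$ is conserved, so $\hat N_1-\hat N_2\to\mathcal M$ there. By dominated convergence,

$$\hat\theta(k,X_2)\to\theta_0:=(X_2-X_1)\,\mathcal M\,(\delta,-\gamma)/m\ne0.$$

Now work in $X_2<X<L$. Put $\mathcal K=\partial_t^2-\partial_x^2+\epsilon m$ and $\zeta=\Pi(f-F)$. Equations (1) and (2) give

$$\mathcal K\zeta=\epsilon^2\Pi p_{XX}-2\epsilon\,\partial_x^2\Pi\big(N[f]-N[F]\big)-2\epsilon^2\Pi(2N_{X\xi}+\epsilon N_{XX}), \tag{C2}$$

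where $\Pi p_{XX}=\Pi N_{X\xi}+\frac m2\Pi N+\frac{m^2}4\partial_\xi^{-1}\theta$.

Let $\chi_1\in C_c^\infty(X_2,L)$ and $\chi_2\in C_c^\infty(1,2)$ be non-negative and non-zero. Test (C2) against the complex conjugate of $\Phi=\chi_1(X)\Omega(\xi,X)$, where

$$\hat\Omega=\lambda^{-1/2}\chi_2(k/\lambda)\,\mathrm e^{m(X-X_2)/2ik}\,\theta_0,\qquad\lambda=\epsilon^{1/3}.$$

This packet is concentrated in $|\xi|\lesssim\lambda^{-2}\ll1/\epsilon$, so it is negligible outside $t_0<t<L/\epsilon$. In $L^2_\xi$ it has norm $O(1)$, and each derivative $\partial_\xi$ or $\partial_X$ contributes a factor $\lambda$ or $\lambda^{-1}$, respectively.

By (C1), the term $\epsilon^2\frac{m^2}4\partial_\xi^{-1}\theta$ contributes a quantity of modulus

$$(c_1+o(1))\,\epsilon\lambda^{-1/2}=(c_1+o(1))\,\epsilon^{5/6},\qquad c_1>0.$$

The terms containing $N$, $N_{X\xi}$ and $N_{XX}$ contribute $O(\epsilon)$, after one integration by parts in $X$ for the last. For the term $N[f]-N[F]$, move all derivatives onto $\Phi$ and use (5). Its contribution is $O(\lambda^2\epsilon^{1/2})=O(\epsilon^{7/6})$.

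On the left side, $\Omega_{X\xi}=\frac m2\Omega$ gives

$$\mathcal K\Phi=-2\epsilon\chi_1'\Omega_\xi-\epsilon^2(\chi_1\Omega)_{XX},$$

whose $L^2_\xi$ norm is $O(\epsilon\lambda+\epsilon^2\lambda^{-2})=O(\epsilon^{4/3})$. The tested left side is therefore at most $C\epsilon^{1/3}\sup_t\|\zeta\|$. Comparing the two sides gives $\sup_t\|\zeta\|\gtrsim\epsilon^{1/2}$, which proves Theorem 1(b). ∎

## REFERENCES

1. K. R. Khusnutdinova, A. M. Samsonov and A. S. Zakharov, Phys. Rev. E **79**, 056606 (2009).
2. G. V. Dreiden, K. R. Khusnutdinova, A. M. Samsonov and I. V. Semenova, J. Appl. Phys. **112**, 063516 (2012).
3. K. R. Khusnutdinova and M. R. Tranter, "On radiating solitary waves in bi-layers with delamination and coupled Ostrovsky equations," Chaos **27**, 013112 (2017).
4. M. R. Tranter, Wave Motion **86**, 21 (2019).
5. J. S. Tamber, D. J. Chappell, J. C. Poore and M. R. Tranter, "Detecting delamination via nonlinear wave scattering in a bonded elastic bar," arXiv:2308.16645.
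6. J. S. Tamber, D. J. Chappell and M. R. Tranter, "Delamination detection in layered waveguides using Ostrovsky wave packets," arXiv:2405.00388.
7. C. E. Wayne and J. D. Wright, SIAM J. Appl. Dyn. Syst. **1**, 271 (2002).
8. J. L. Bona, T. Colin and D. Lannes, Arch. Ration. Mech. Anal. **178**, 373 (2005).
9. K. R. Khusnutdinova, K. R. Moore and D. E. Pelinovsky, "Validity of the weakly-nonlinear solution of the Cauchy problem for the Boussinesq–Ostrovsky equation," arXiv:1308.2611.
10. B. Melinand, "Long wave approximation for water waves under a Coriolis forcing and the Ostrovsky equation," arXiv:1603.08782.
11. J. Galaz, M. Kazolea and A. Rousseau, "Analysis of linear Boussinesq-type models coupled with static interfaces," arXiv:2503.10300.
12. T. Kato, "On the Cauchy problem for the (generalized) Korteweg–de Vries equation," Adv. Math. Suppl. Stud. **8**, 93 (1983).
13. A. de Bouard, W. Craig, O. Díaz-Espinosa, P. Guyenne and C. Sulem, "Long wave expansions for water waves over random topography," arXiv:0710.0389.
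14. F. Linares and A. Milanés, J. Differential Equations **222**, 325 (2006).
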